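\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand\mc{\mathcal}
\newcommand\mf{\mathfrak}
\newcommand\mb{\mathbb}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The categorified commutator via local cohomology]
{The Categorified Commutator of Hecke Functors via Local Cohomology}
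\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhao lifted to derived categories the commutation relation between the operators $e_j$ and $f_i$ in Negu\c{t}'s quantum toroidal action on moduli spaces of stable sheaves on a surface. We give a simpler proof of this theorem, including the explicit filtrations of the cones and the splitting for $i+j=0$. The two compositions are computed on two open subsets of one moduli stack of monads and are compared by local cohomology. Neither the quadruple moduli space nor any blow-up is used.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $S$ be a smooth complex projective surface. Modifying a sheaf at a point of $S$ gives correspondences between moduli spaces of sheaves. In cohomology they lead to the Heisenberg actions of Nakajima, Grojnowski and Baranovsky \cite{Nak,Gro,Bar}. In $K$-theory they lead to Negu\c{t}'s action of the quantum toroidal algebra \cite{N1,N2}. The relations among the operators $e_j$ were lifted to derived categories in \cite{N2}, and the relation between $e_j$ and $f_i$ was lifted by Zhao \cite{Z}.

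Zhao's argument depends on the birational geometry of moduli spaces of three and four nested sheaves. Our aim is to deduce the theorem from the description of a single Hecke correspondence.

\subsection{The main results}
\label{sec:main}
Fix an ample class $H$, an integer $r>0$ and a class $c_1\in H^2(S,\mb{Z})$. Write $q=K_S$, and assume throughout that
\[
\gcd(r,c_1\cdot H)=1,\qquad q\cong\mc{O}_S\ \text{ or }\ c_1(q)\cdot H<0.
\]
Denote by $\mc{M}_k$ the moduli space of Gieseker $H$-stable sheaves with invariants $(r,c_1,c_2=k)$, and by $\mc{U}_k$ its universal sheaf. The notation $\mc{F}'\subset_x\mc{F}$ stands for an inclusion with quotient $\mb{C}_x$. The Hecke correspondence
\[
\mf{Z}_{k,k+1}=\{\mc{F}'\subset_x\mc{F}\}\subset\mc{M}_k\times\mc{M}_{k+1}\times S
\]
carries a line bundle $\mc{L}$ with fibers $\mc{F}/\mc{F}'$. For all $k$ it gives kernels
\begin{align*}
e_j&=\mc{L}^{j}\mc{O}_{\mf{Z}_{k,k+1}}\in\D^b(\mc{M}_k\times\mc{M}_{k+1}\times S),\\
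f_i&=\mc{L}^{i-r}\mc{O}_{\mf{Z}_{k,k+1}}\in\D^b(\mc{M}_{k+1}\times\mc{M}_{k}\times S).
\end{align*}
Kernels are composed by convolution over the middle moduli space. Both copies of $S$ are kept, and the copy belonging to the right-hand factor is listed first. We fix $k$ and regard $f_ie_j$ and $e_jf_i$ as complexes on
\[
B=\mc{M}_k\times\mc{M}_k\times S\times S .
\]
Let $\iota:B\to B$ exchange the two copies of $S$, and let $\Delta_S:\mc{M}_k\times S\to B$ be the diagonal. All functors in this paper are derived.

\begin{theorem}[Zhao \cite{Z}; see Theorem~\ref{thm:main} for the precise form]
There is an isomorphism
\[
f_ie_{-i}\cong\iota_*e_{-i}f_i\ \oplus\bigoplus_{a=-r+1}^{0}\Delta_{S*}\bigl(q^{-a}\det(\mc{U}_k)^{-1}\bigr)[1-2a-r].
\]
There are also explicit morphisms
\[
f_ie_j\to\iota_*e_jf_i\quad(i+j>0),\qquad \iota_*e_jf_i\to f_ie_j\quad(i+j<0).
\]
Their cones have filtrations with $|i+j|$ steps. Up to twists and shifts, the graded pieces are truncated Koszul complexes of $\mc{U}_k$ in the first case and truncated de Rham complexes of $\mc{U}_k^\vee$ in the second, placed on the diagonal.
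\end{theorem}

Remark~\ref{rem:compare} compares our notation with the printed statements of \cite{Z}.

\subsection{Strategy of the proof}
Consider a monad in the derived category of $S$, by which we mean a sequence
\[
\mb{C}_y[-1]\xrightarrow{\ \beta\ }\mc{F}\xrightarrow{\ \alpha\ }\mb{C}_x
\]
with a null-homotopy of $\alpha\beta$. Its total complex can be formed by modifying $\mc{F}$ first at $x$ and then at $y$, or in the opposite order. Accordingly, a suitable stack $\mf{X}$ of monads contains the correspondences for $f_ie_j$ and $e_jf_i$ as the open subsets $\{\alpha\neq0\}$ and $\{\beta\neq0\}$. Both kernels come from one line bundle on $\mf{X}$.

The algebra of functions on $\mf{X}$ is explicit, so the local cohomology along $\{\alpha=0\}$ and $\{\beta=0\}$ can be written down. If $i+j\neq0$, one of the two vanishes for weight reasons, and the other is the required cone up to a shift. If $i+j=0$, a depth estimate gives the splitting.

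This replaces the following steps of \cite{Z}: the smoothness of the quadruple moduli space and of the space of flags $\mc{F}''\subset_x\mc{F}'\subset_x\mc{F}$, the calculation of conormal sheaves, the construction of intrinsic blow-ups with their vanishing theorem, and the tangent space argument that identifies two blow-ups with the quadruple moduli space. We use no result of \cite{Z}. Our inputs are the facts recalled in Section~\ref{sec:hecke} and the foundations of derived moduli stacks \cite{TVa,TVe}.

\subsection{Related work}
\subsubsection{Proofs by blowing up}
The theorem and the formulas for its graded pieces are due to Zhao, in rank one \cite{Z1} and in general \cite{Z}. The method was later recast in terms of derived blow-ups, with quiver varieties in view \cite{Z2,Z3}. In that form it combines a general vanishing theorem with the identification of two blow-ups. Marian and Negu\c{t} \cite{MN} use a quadruple moduli space for Quot schemes of curves.

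\subsubsection{Commutators for Hall algebra actions}
Toda \cite[Section 6]{Toda} computed an analogous commutator in the $K$-theory of stable pairs, following the residue argument of \cite{N1}. Diaconescu, Porta and Sala \cite{DPS} study categorified commutators by means of derived stacks of flags. The idea of describing both orders of modification by the same diagrams is familiar in this subject, and we do not claim it. What we add is an explicit global model in which the cones and the splitting can be computed.

\subsubsection{Variation of GIT quotients}
The two open subsets of $\mf{X}$ are the two sides of a wall-crossing as in Thaddeus \cite{Tha}. Comparing such quotients through the weights of local cohomology is a known method; see Teleman \cite{Tel}, Ballard--Favero--Katzarkov \cite{BFK}, Halpern-Leistner \cite{HL} and Yeung \cite{Yeu}.

\subsubsection{Derived projectivizations and derived moduli}
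We use Jiang's language of derived projectivizations \cite{Jia}, and Lemma~\ref{lem:local} is a form of his generalized Serre theorem. Lemma~\ref{lem:retract} is a variant of the removal of the trace obstruction by Sch\"urg, To\"en and Vezzosi \cite{STV}. Both lemmas are proved below.

\subsection{Organization of the paper}
Section~\ref{sec:background} contains two calculations with symmetric algebras. Section~\ref{sec:moduli} recalls the Hecke correspondences and constructs $\mf{X}$. The theorem is stated in full and proved in Section~\ref{sec:theorem}.

\section{Notation and background}
\label{sec:background}

\subsection{Symmetric powers and de Rham complexes}
Complexes are graded cohomologically, $\tau$ denotes canonical truncation, and $\fib=\cone[-1]$. We write $\{C_0\to\cdots\to C_t\}$ for the total complex in which the last term is unshifted. Let $C$ be a bounded complex of vector bundles, with dual $C^\vee$. Its symmetric and exterior powers are formed with the Koszul sign rule, so $S^n(C[1])=(\wedge^nC)[n]$. They are zero for $n<0$.

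Define the truncated de Rham complex
\[
\DR^n_t(C)=\{S^nC\to S^{n-1}C\otimes C\to\cdots\to S^{n-t}C\otimes\wedge^tC\}.
\]
It is acyclic when $t\geq n>0$, because contraction with the Euler vector field is a null-homotopy of multiplication by $n$. For $C=U[-1]$, the full de Rham complex is the Koszul complex $\{\wedge^nU\to\cdots\to S^nU\}[-n]$. By acyclicity we may replace its first $t+1$ terms by the remaining ones, which gives
\begin{equation}
\label{eq:koszul}
\DR^n_t(U[-1])\cong\{\wedge^{n-t-1}U\otimes S^{t+1}U\to\cdots\to S^nU\}[t+1-2n]
\end{equation}
for $0\leq t<n$.

\subsection{Local cohomology of a symmetric algebra}
For a closed subset $Z$, the local cohomology functor $\Gamma_Z$ is right adjoint to the inclusion of quasi-coherent complexes supported on $Z$.

\begin{lemma}
\label{lem:local}
Let $P=\{W\to V\}$ be a two-term complex of vector bundles, and give $P$ weight $1$ in $\Sym P$. As a graded dg module, the local cohomology of $\Sym P$ along the ideal generated by $V$ is
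\[
\det(P)^{-1}\otimes\Sym(P^\vee)[-\rank P].
\]
Here $P$ acts by contraction, and $\det(P)^{-1}\otimes S^p(P^\vee)$ has weight $-\rank P-p$.
\end{lemma}

\begin{proof}
By the usual \v{C}ech calculation, the local cohomology of $\Sym V$ is the graded dual of $\Sym V$ tensored with $\det(V)^{-1}[-\rank V]$. Tensoring this over $\Sym V$ with the Koszul complex $\Sym P=\Sym V\otimes\Sym(W[1])$ gives the module $L$ that we want. The differential of $L$ lowers the exterior degree in $W$. Hence the projection
\[
\textstyle\int:L\to\det(V)^{-1}[-\rank V]\otimes\det(W)[\rank W]
\]
is a chain map. The pairing $(\lambda,\phi)\mapsto\int\lambda\phi$ between $L$ and $\Sym P$ is perfect in each weight, since it is perfect on the symmetric and exterior factors separately. In characteristic zero the graded dual of $\Sym P$ is $\Sym(P^\vee)$, and the lemma follows.
\end{proof}

\subsection{The projectivization of the diagonal}
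\label{sec:diagonal}
Let $C$ be a complex of vector bundles on $Y$ in degrees $\leq0$. Its derived projectivization $\mb{P}_Y(C)$ is the quotient by $\mb{G}_m$ of the complement of the zero section in $\Spec\Sym C$. It classifies maps from $C$ to a line bundle $\mc{O}(1)$ that are nonzero at every point \cite[Section 4]{Jia}.

Now let $Y=Y_0\times S\times S$ with $Y_0$ smooth, and let $\Delta=Y_0\times S\subset Y$ be the diagonal. Take any locally free resolution $G=\{G_2\to G_1\to G_0\}$ of $\mc{O}_\Delta$, and put $T=\mb{P}_Y(G_0)$. Then $\Sigma:=\mb{P}_Y(G)$ is the relative spectrum of the dg algebra
\[
R=\Sym_{\mc{O}_T}\bigl(G_1(-1)[1]\oplus G_2(-1)[2]\bigr),
\]
whose differential is induced by $G_2\to G_1$ and $G_1(-1)\to G_0(-1)\to\mc{O}_T$. The classical truncation of $\Sigma$ is a copy of $\Delta$ in $T$, on which $\mc{O}(1)$ is trivial. Note also that
\[
\ker(G_2|_\Delta\to G_1|_\Delta)=\mc{T}or_2^Y(\mc{O}_\Delta,\mc{O}_\Delta)=q.
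\]

\begin{lemma}
\label{lem:R}
\leavevmode
\begin{enumerate}
\item We have $H^*(R)\cong\bigoplus_{t\geq0}q^t\mc{O}_\Delta[2t]$. Locally $H^*(R)=\mc{O}_\Delta[u]$, where $u$ is a cycle of degree $-2$ whose component in $G_2(-1)$ restricts to a generator of $q\subset G_2|_\Delta$.
\item For $l\in\mb{Z}$ and $n\geq0$, the direct image of $\tau_{\geq-2n}R(l)$ on $Y$ is isomorphic to $\bigoplus_{t=0}^nq^t\mc{O}_\Delta[2t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near a point of $\Delta$, the complex $G$ is the sum of a contractible complex and the Koszul complex on equations $z_1,z_2$ of $\Delta$. Work in the chart of $T$ where the Koszul generator of degree $0$ equals $1$; this chart contains $\Delta$. The contractible summand contributes pairs of variables $\xi,d\xi$, which do not affect cohomology. What remains is
\[
\mc{O}_Y[\theta_1,\theta_2,v],\qquad d\theta_1=z_1,\quad d\theta_2=z_2,\quad dv=z_1\theta_2-z_2\theta_1 .
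\]
The element $u=v-\theta_1\theta_2$ is closed. So this algebra is a polynomial ring in $u$ over the Koszul complex, and its cohomology is $\mc{O}_\Delta[u]$. The projection $R^{-2}\to G_2|_\Delta$ is globally defined, kills boundaries and sends $u$ to $v$. It therefore identifies $H^{-2}(R)$ with $q$.

(2) By flat base change we may take $Y_0$ to be a point. Let $\sigma:\Sigma\to S\times S$ be the projection, $\epsilon:S\to S\times S$ the diagonal, and $\pr:S\times S\to S$ the first projection. The composite $\mc{O}_\Sigma\to\sigma^*\mc{O}_\Delta\to\mc{O}_\Sigma(1)$ is nonzero at every point, hence invertible. Thus $R(l)\cong R$, and $\mc{O}_\Sigma$ is a retract of $\sigma^*\mc{O}_\Delta$. By the projection formula, $\bar R=\sigma_*\mc{O}_\Sigma$ is a retract of $\epsilon_*\epsilon^*\bar R$.

Apply $\epsilon_*\pr_*$ to the inclusion of this retract and compose with the retraction. We obtain a map $\epsilon_*\pr_*\bar R\to\epsilon_*\epsilon^*\bar R\to\bar R$ that $\pr_*$ sends to the identity. It is an isomorphism, because $\pr_*$ is exact and faithful on sheaves supported on the diagonal. By (1), the cohomology sheaves of $\tau_{\geq-2n}\pr_*\bar R$ are line bundles in even degrees. This complex splits, since $\Ext^{\geq3}$ between line bundles on a surface vanishes.
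\end{proof}

\section{Nested moduli spaces, triple moduli spaces, and monads}
\label{sec:moduli}

\subsection{Nested moduli space $\mf{Z}_{k,k+1}$}
\label{sec:hecke}
We use the following results of Negu\c{t}; see \cite[Section 2]{N2}, in particular Propositions 2.14, 2.19 and 2.26. As there, the universal sheaves are normalized compatibly for different $k$.

The scheme $\mc{M}_k$ is a fine moduli space, smooth and projective of dimension $d_k=\mathrm{const}+2rk$. The sheaf $\mc{U}_k$ has a two-term locally free resolution, with which we identify it. The closed subscheme $\mf{Z}_{k,k+1}\subset\mc{M}_k\times\mc{M}_{k+1}\times S$ is smooth of dimension $d_k+r+1$. On $\mf{Z}_{k,k+1}\times S$ there is an exact sequence
\[
0\to\mc{U}_{k+1}\to\mc{U}_k\to\mc{L}\otimes\mc{O}_x\to0,
\]
where $\mc{O}_x$ is the structure sheaf of the graph of $x$. Its surjection and its extension class give isomorphisms
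\begin{equation}
\label{eq:hecke}
\mb{P}_{\mc{M}_k\times S}(\mc{U}_k)\cong\mf{Z}_{k,k+1}\cong\mb{P}_{\mc{M}_{k+1}\times S}(q\,\mc{U}_{k+1}^\vee[1]),
\end{equation}
under which $\mc{L}$ is $\mc{O}(1)$ and $\mc{O}(-1)$, respectively. The classical projectivizations have the expected dimension, so they agree with the derived ones.

Thus, also on derived test schemes, $\mf{Z}_{k,k+1}$ classifies maps $\mc{U}_k\to\mc{L}\otimes\mc{O}_x$ that are nonzero on every fiber. It equally classifies maps $\mc{L}\otimes\mc{O}_x[-1]\to\mc{U}_{k+1}$ that are nonzero on every fiber.

Let $\mf{M}_k$ be the open substack of the derived stack of perfect complexes on $S$ whose points are the sheaves in $\mc{M}_k$. It is a derived Artin stack, locally of finite presentation, with tangent complex $\mathrm{RHom}(\mc{F},\mc{F})[1]$ at $\mc{F}$ \cite{TVa}. Its classical truncation is $\mc{M}_k\times B\mb{G}_m$.

\begin{lemma}
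\label{lem:retract}
The morphism $\mc{M}_k\to\mf{M}_k$ defined by $\mc{U}_k$ has a left inverse.
\end{lemma}

\begin{proof}
The map $H^2(\mc{O}_S)\to\Ext^2(\mc{F},\mc{F})$ is injective, as its composite with the trace is multiplication by $r$. By Serre duality and stability, both spaces have dimension $1$ if $q\cong\mc{O}_S$, and both vanish otherwise. So the map is bijective.

Let $\Pi=\Spec(\mb{C}\oplus H^2(\mc{O}_S)^*[1])$. Since $\dim H^2(\mc{O}_S)\leq1$, its tangent complex is $H^2(\mc{O}_S)[-1]$. Extensions of $\mc{O}_S$ to a line bundle on $\Pi\times S$ are classified by $H^2(\mc{O}_S)\otimes H^2(\mc{O}_S)^*$, and we take the one given by the identity. Tensoring it with $\mc{U}_k$ and the universal line bundle on $B\mb{G}_m$ defines a morphism
\[
\mc{M}_k\times\Pi\times B\mb{G}_m\to\mf{M}_k .
\]
This is an isomorphism on classical truncations and on tangent complexes, hence an isomorphism. The projection to $\mc{M}_k$ is the left inverse.
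\end{proof}

\subsection{Triple moduli spaces}
Consider the derived fiber products
\begin{align*}
\mf{Z}_+&=\mf{Z}_{k,k+1}\times_{\mc{M}_{k+1}}\mf{Z}_{k,k+1}=\{\mc{F}\supset_x\mc{F}_{-1}\subset_y\mc{F}'\},\\
\mf{Z}_-&=\mf{Z}_{k-1,k}\times_{\mc{M}_{k-1}}\mf{Z}_{k-1,k}=\{\mc{F}\subset_y\mc{F}_{1}\supset_x\mc{F}'\}.
\end{align*}
Let $\pi_\pm:\mf{Z}_\pm\to B$ record $(\mc{F},\mc{F}',x,y)$. On either space, let $\mc{L}_x$ and $\mc{L}_y$ be the tautological line bundles of the modifications at $x$ and at $y$. By base change,
\begin{equation}
\label{eq:kernels}
K_+:=f_ie_j\cong\pi_{+*}(\mc{L}_x^j\mc{L}_y^{i-r}),\qquad
K_-:=\iota_*e_jf_i\cong\pi_{-*}(\mc{L}_x^j\mc{L}_y^{i-r}).
\end{equation}
From now on $\Delta$ denotes $\mc{M}_k\times S$, embedded in $B$ by $\Delta_S$. The next lemma is needed only for $i+j=0$.

\begin{lemma}
\label{lem:depth}
We have $\Gamma_\Delta K_+\in\D^{\geq1-r}$ and $\Gamma_\Delta K_-\in\D^{\geq1+r}$. Moreover, $\Ext^n(K_-,\Delta_{S*}N)=0$ for every line bundle $N$ on $\Delta$ and every $n\leq r$.
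\end{lemma}

\begin{proof}
Let $Z$ be the Hecke correspondence used to define $\mf{Z}_\pm$, so $\dim Z=d_k\pm r+1$. Let $\mc{K}$ be the pullback to $Z\times Z$ of the structure sheaf of the diagonal of $\mc{M}_{k\pm1}$. Then $K_\pm=\varpi_*(\mc{N}\otimes\mc{K})$, where $\varpi:Z\times Z\to B$ is the projection and $\mc{N}$ is a line bundle. Locally $\mc{K}$ is a Koszul complex in degrees $\geq-(d_k\pm2r)$. Its support meets $\varpi^{-1}(\Delta)$ in the diagonal of $Z\times Z$. The local cohomology of a vector bundle along this diagonal lies in degree $\dim Z$. Therefore $\Gamma_\Delta K_\pm=\varpi_*\Gamma_{\varpi^{-1}(\Delta)}(\mc{N}\otimes\mc{K})$ lies in degrees at least
\[
(d_k\pm r+1)-(d_k\pm2r)=1\mp r .
\]
This argument works for any line bundle $\mc{N}$.

The dual $\mc{K}^\vee$ is a twist of $\mc{K}[-d_{k\pm1}]$ by a line bundle, and $2\dim Z-d_{k\pm1}=d_k+2=\dim\Delta$. So the Grothendieck duals of $K_-$ and $\Delta_{S*}N$ have the form $\varpi_*(\mc{N}'\otimes\mc{K})[d_k+2]$ and $\Delta_{S*}N'[d_k+2]$, with $\mc{N}'$ and $N'$ line bundles. Hence
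\[
\Ext^n(K_-,\Delta_{S*}N)=\Hom\bigl(\Delta_{S*}N'[-n],\,\Gamma_\Delta\varpi_*(\mc{N}'\otimes\mc{K})\bigr),
\]
which vanishes for $n\leq r$ by the first part.
\end{proof}

\subsection{The moduli stack of monads}
Let $Y=\mc{M}_k\times S\times S$, with points $(\mc{F},x,y)$. We embed it in $B$ by $(\mc{F},x,y)\mapsto(\mc{F},\mc{F},x,y)$, so that $\Delta\subset Y$ is the locus $x=y$. Subscripts $x$ and $y$ on complexes denote the two pullbacks from $\mc{M}_k\times S$ to $Y$. The complexes
\[
P=(\mc{U}_k)_x,\qquad Q=(q\,\mc{U}_k^\vee)_y[1]
\]
lie in degrees $-1,0$ and have ranks $r$ and $-r$. Write $\mathbf{Hom}$ for the relative derived Hom along $Y\times S\to Y$. The functor $\mathbf{Hom}(\mc{O}_y,-)$ is restriction to the graph of $y$, tensored with $q^{-1}[-2]$. Thus
\begin{gather*}
\mathbf{Hom}(\mc{U}_k,\mc{O}_x)=P^\vee,\qquad
\mathbf{Hom}(\mc{O}_y[-1],\mc{U}_k)=Q^\vee,\\
\mathbf{Hom}(\mc{O}_y,\mc{O}_x)=q^{-1}\mc{O}_\Delta[-2]=\mc{O}_\Delta^\vee .
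\end{gather*}
By naturality, the composition map $P^\vee\otimes Q^\vee\to q^{-1}\mc{O}_\Delta[-1]$ is restriction to $\Delta$ followed by the evaluation $\mc{U}_k^\vee\otimes\mc{U}_k\to\mc{O}$.

We now represent this map by vector bundles. The complex $J=P^\vee\otimes Q^\vee$ has terms $J^0,J^1,J^2$. Composition is given by a surjection $\ev:J^1\to q^{-1}\mc{O}_\Delta$ that kills the image of $J^0$. Choose a vector bundle $E'$ surjecting onto $\ker(\ev)$, and form the exact sequence
\[
0\to E^0\to E^1:=J^0\oplus E'\to E^2:=J^1\xrightarrow{\ \ev\ }q^{-1}\mc{O}_\Delta\to0 .
\]
The sheaf $E^0$ is locally free because $\mc{O}_\Delta$ has projective dimension $2$. With suitable signs, the inclusion $J^0\subset E^1$ and the equality $J^1=E^2$ form a chain map $\mu:P^\vee\otimes Q^\vee\to E[1]$ that represents composition. The dual $G=E^\vee$ resolves $\mc{O}_\Delta$, and we use it to define $T$, $R$ and $\Sigma$ as in Section~\ref{sec:diagonal}.

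Define the dg algebra
\[
\widetilde A=\Sym_{\mc{O}_Y}(P\oplus Q\oplus G),\qquad d=d_P+d_Q+d_G+\delta,
\]
where the derivation $\delta$ vanishes on $P$ and $Q$ and equals $\mu^\vee:G\to(P\otimes Q)[1]$ on $G$. Give $P$, $Q$ and $G$ the weights $(1,0)$, $(0,1)$ and $(1,1)$.

The algebra $\widetilde A$ is obtained from $\Sym(P\oplus Q)$ by freely adjoining a null-homotopy of $\mu^\vee$; that is, it is the homotopy pushout $\Sym(P\oplus Q)\otimes_{\Sym(G[-1])}\mc{O}_Y$. Hence the stack $[\Spec\widetilde A/\mb{G}_m^2]$ over $Y$ classifies two line bundles $\mc{L}_x,\mc{L}_y$ and a monad
\[
\mc{L}_y\otimes\mc{O}_y[-1]\xrightarrow{\ \beta\ }\mc{U}_k\xrightarrow{\ \alpha\ }\mc{L}_x\otimes\mc{O}_x,\qquad\eta:\alpha\beta\simeq0 .
\]
Sections of $\mc{L}_x^l\mc{L}_y^{l'}$ are functions of weight $(l,-l')$. For given $\alpha$, the pair $(\beta,\eta)$ is the same as a map $\tilde\beta:\mc{L}_y\otimes\mc{O}_y[-1]\to\fib(\alpha)$. For given $\beta$, the pair $(\alpha,\eta)$ is the same as a map $\tilde\alpha:\cone(\beta)\to\mc{L}_x\otimes\mc{O}_x$. The total complex of the monad is
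\begin{equation}
\label{eq:total}
\mc{U}'=\cone(\tilde\beta)\cong\fib(\tilde\alpha).
\end{equation}

A closed point of $\Spec\widetilde A$ consists of a point of $Y$ and vectors $\alpha,\beta,\eta$ in the degree $0$ terms of $P^\vee,Q^\vee,E$ such that
\begin{equation}
\label{eq:points}
d\alpha=0,\qquad d\beta=0,\qquad d\eta=\pm\,\alpha\otimes\beta\in J^0\subset E^1 .
\end{equation}
Let $\mf{X}\subset[\Spec\widetilde A/\mb{G}_m^2]$ be the open substack where the vector $\eta$ is nonzero. Let $\mf{X}_+$ and $\mf{X}_-$ be the open substacks of $\mf{X}$ where $\alpha\neq0$ and $\beta\neq0$, respectively.

\begin{proposition}
\label{prop:monads}
There are a morphism $\pi:\mf{X}\to B$ and isomorphisms $\mf{X}_\pm\cong\mf{Z}_\pm$ over $B$ that preserve $\mc{L}_x$ and $\mc{L}_y$. On the closed substack defined by the ideal $(P,Q)$, the morphism $\pi$ is the projection to $Y\subset B$.
\end{proposition}

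\begin{proof}
On the locus $\alpha\neq0$, the map $\alpha$ is a point of $\mf{Z}_{k,k+1}$ by \eqref{eq:hecke}, and $\fib(\alpha)$ is the pullback of $\mc{U}_{k+1}$. At a closed point, $\tilde\beta$ is the class of the $0$-cocycle $(\beta,\eta)$ in the complex $\fib(Q^\vee\to E[1])$. This complex has no terms of negative degree, so $\tilde\beta\neq0$ if and only if $(\beta,\eta)\neq0$. By \eqref{eq:points}, $\eta=0$ forces $\beta=0$ when $\alpha\neq0$. Thus $\mf{X}_+$ classifies a fiberwise nonzero $\alpha$ together with a fiberwise nonzero $\tilde\beta$. By \eqref{eq:hecke} again, $\mf{X}_+\cong\mf{Z}_+$, and $\mc{U}'$ is the pullback of $\mc{U}_k$ along the map recording $\mc{F}'$.

The same argument applied to $\beta$ and $\tilde\alpha$ gives $\mf{X}_-\cong\mf{Z}_-$. By \eqref{eq:total}, $\mc{U}'$ has the same description there.

On the substack defined by $(P,Q)$ we have $\alpha=\beta=0$, and $\eta$ is a map $\mc{L}_y\otimes\mc{O}_y\to\mc{L}_x\otimes\mc{O}_x$. At each closed point it is a nonzero map $\mb{C}_y\to\mb{C}_x$. So $\eta$ is an isomorphism, and $\mc{U}'\cong\mc{U}_k$ on this substack.

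These three loci contain all closed points of $\mf{X}$. Hence $\mc{U}'$ defines a morphism $\mf{X}\to\mf{M}_k$, which we compose with the left inverse of Lemma~\ref{lem:retract}. This gives the coordinate $\mc{F}'$ of $\pi$. The other three coordinates come from $\mf{X}\to Y$.
\end{proof}

It is convenient to factor $\pi$ through a derived scheme. Inverting local sections of $G_0$ in $\widetilde A$ and taking weight $(0,0)$ gives a sheaf of dg algebras on $T$,
\[
A=\bigoplus_{s\geq0}R(-s)\otimes S^sP\otimes S^sQ .
\]
Put $X=\Spec_TA$. Locally on $X$, the natural map $\nu:\mf{X}\to X$ is the map from an affine quotient stack to the spectrum of invariants. In particular $\nu_*$ extracts weight $(0,0)$, and $\nu_*\mc{O}_{\mf{X}}=\mc{O}_X$.

On classical truncations $\nu$ is a good quotient, hence a categorical quotient. So $X$ is covered by affine open sets $X'$ such that $\pi$ maps $\nu^{-1}(X')$ into an affine open subset of $B$. Since $\nu_*\mc{O}_{\mf{X}}=\mc{O}_X$, the spaces of maps from $X'$ and from $\nu^{-1}(X')$ to an affine scheme are equivalent. The resulting local factorizations are canonical, and they glue to
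\[
\pi=\bar\pi\circ\nu,\qquad\bar\pi:X\to B .
\]
The projection $A\to R$ embeds $\Sigma$ in $X$, and the substack of $\mf{X}$ defined by $(P,Q)$ is $\Sigma\times B\mb{G}_m$. By Proposition~\ref{prop:monads}, $\bar\pi|_\Sigma$ is the projection $\Sigma\to Y\subset B$. In particular, $\bar\pi|_\Delta=\Delta_S$.

\section{The main theorem}
\label{sec:theorem}
Write $\mc{U}=\mc{U}_k$ and $m=i+j$. Using the Koszul and de Rham differentials, respectively, define complexes on $\mc{M}_k\times S$ by
\begin{align*}
h^{a+}&=q^{-a}\det(\mc{U})^{-1}\{\wedge^{r-1+a}\mc{U}\otimes S^{m-r+1-a}\mc{U}\to\cdots\to S^m\mc{U}\}[2-2a-r],\\
h^{a-}&=q^{-a}\det(\mc{U})^{-1}\{S^{-m}\mc{U}^\vee\to\cdots\to S^{-m+a}\mc{U}^\vee\otimes\wedge^{-a}\mc{U}^\vee\}[1-a-r].
\end{align*}

\begin{theorem}
\label{thm:main}
The following statements hold in $\D^b_{\mathrm{coh}}(B)$.
\begin{enumerate}
\item If $m>0$, there is a chain of morphisms
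\[
f_ie_j\cong\mf{C}^{-r}\to\mf{C}^{-r+1}\to\cdots\to\mf{C}^{m-r}\cong\iota_*e_jf_i
\]
in which $\mf{C}^{a-1}\to\mf{C}^a$ has cone $\Delta_{S*}h^{a+}$.
\item If $m<0$, there is a chain of morphisms
\[
\iota_*e_jf_i\cong\mf{C}^{m}\to\mf{C}^{m+1}\to\cdots\to\mf{C}^{0}\cong f_ie_j
\]
in which $\mf{C}^{a-1}\to\mf{C}^a$ has cone $\Delta_{S*}h^{a-}$.
\item If $m=0$, then
\[
f_ie_j\cong\iota_*e_jf_i\ \oplus\bigoplus_{a=-r+1}^0\Delta_{S*}\bigl(q^{-a}\det(\mc{U})^{-1}\bigr)[1-2a-r].
\]
\end{enumerate}
The composites in \textup{(1)} and \textup{(2)} are $\res_-\circ\res_+^{-1}$ and $\res_+\circ\res_-^{-1}$, where $\res_\pm$ are the restriction maps in \eqref{eq:triangle}.
\end{theorem}

\begin{remark}
\label{rem:compare}
This is \cite[Theorem 4.1]{Z}. The objects there carry two indices, only one of which varies along the chain. Our $\mf{C}^a$ plays the role of $\mf{C}^{a,0}_{i-r,j}$ for $m>0$ and of $\mf{C}^{m-r,a}_{i-r,j}$ for $m<0$. For $m=0$ the partial sums in (3) play the latter role. A family with two unrestricted indices is obtained by extending these chains by identity maps. This agrees with the formula for $h^{a-}$, which is zero for $m>0$ and acyclic for $a\leq m<0$.

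Three points about the printed statements should be noted. First, we take the endpoint $\mf{C}^{-r}$, the endpoint $\mf{C}^0$ and the exponent $m-r+1-a$ from the proof in \cite{Z}, as they are misprinted in the statement. Second, the symbols $S$ and $\wedge$ applied to $\mc{U}^\vee$ are interchanged in \cite{Z} relative to our conventions, as one sees from the formula for the direct image of $\mc{O}(m)$ in Section 2.1 there. Third, the arrows in the summary \cite[Theorem 1.1]{Z} are printed opposite to the ones constructed in the proof. The next example shows that the direction used here is forced.
\end{remark}

\begin{example}
Take $S=\mb{P}^2$, $(r,c_1,k)=(1,0,1)$ and $(i,j)=(1,0)$. Then $B=S^4$, and $\mc{U}$ is the ideal of the diagonal of $S^2$. We have $K_-=\mc{O}_{\Delta'}$, where $\Delta'=\{(y,x,x,y)\}$. The space $\mf{Z}_+$ consists of two copies of the blow-up of $S^2$ along the diagonal, glued along the exceptional divisor, so $K_+=\mc{O}_{\Delta\cup\Delta'}$. The restriction $K_+\to K_-$ has cone $\Delta_{S*}\mc{U}[1]=\Delta_{S*}h^{0+}$, whereas $\Hom(K_-,K_+)=0$.
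\end{example}

\subsection{The complexes $L_\pm$}
Consider the line bundle $\mc{N}=\mc{L}_x^j\mc{L}_y^{i-r}$ on $\mf{X}$, and put
\[
K=\pi_*\mc{N},\qquad L_\pm=\nu_*\Gamma_{\mf{X}\setminus\mf{X}_\pm}\mc{N}.
\]
By Proposition~\ref{prop:monads} and \eqref{eq:kernels}, restriction to $\mf{X}_\pm$ gives exact triangles of quasi-coherent complexes on $B$,
\begin{equation}
\label{eq:triangle}
\bar\pi_*L_\pm\to K\xrightarrow{\ \res_\pm\ }K_\pm .
\end{equation}

The algebra $\widetilde A$ is locally semi-free over $\Sym P$. So its local cohomology along $\{\alpha=0\}$ is obtained by replacing the factor $\Sym P$ with the module of Lemma~\ref{lem:local}. The same holds for $Q$ and $\{\beta=0\}$. To compute $L_\pm$, we localize to $T$ and take weight $(j,r-i)$. The term $R(l)\otimes\det(P)^{-1}\otimes S^pP^\vee\otimes S^sQ$ has weight $(l-r-p,\,l+s)$. The term $R(l)\otimes\det(Q)^{-1}\otimes S^pQ^\vee\otimes S^sP$ has weight $(l+s,\,l+r-p)$. Therefore $L_\pm$ are the dg $A$-modules
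\begin{equation}
\label{eq:L}
\begin{aligned}
L_+&=\bigoplus_{p+s=-m}R(r-i-s)\otimes\det(P)^{-1}\otimes S^pP^\vee\otimes S^sQ\,[-r],\\
L_-&=\bigoplus_{p+s=m}R(j-s)\otimes\det(Q)^{-1}\otimes S^pQ^\vee\otimes S^sP\,[r],
\end{aligned}
\end{equation}
where $p,s\geq0$. The differential is the sum of the differentials of the factors and of $\delta$, which raises $s$ by one. In particular,
\begin{equation}
\label{eq:vanishing}
L_+=0\ \text{ if }m>0,\qquad L_-=0\ \text{ if }m<0 .
\end{equation}

\subsection{The filtration of $L_\pm$ and the proof of Theorem~\ref{thm:main}}
For $m\neq0$ we treat the remaining module by setting
\[
(L,n,C)=
\begin{cases}
(L_-,\ m,\ Q^\vee|_\Delta=q^{-1}\mc{U}[-1])&\text{if }m>0,\\
(L_+,\ -m,\ P^\vee|_\Delta=\mc{U}^\vee)&\text{if }m<0.
\end{cases}
\]

\begin{proposition}
\label{prop:filtration}
There are dg $A$-submodules $L=L^0\supset L^1\supset\cdots$ such that $L^n$ is acyclic and
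\[
\bar\pi_*(L^t/L^{t+1})\cong\Delta_{S*}\bigl(q^t\det(C)\otimes\DR^n_t(C)\bigr)[t-\rank C].
\]
\end{proposition}

\begin{proof}
Write \eqref{eq:L} as $L=\bigoplus_{s=0}^nR\otimes M_s$, where each $M_s$ is a bounded complex of vector bundles on $T$. On $\Delta$, the evaluation pairing gives $Q=qP^\vee[1]$ and $P=qQ^\vee[1]$. In both cases, therefore,
\begin{equation}
\label{eq:Ms}
M_s|_\Delta=q^s\det(C)\otimes S^{n-s}C\otimes\wedge^sC\,[s-\rank C].
\end{equation}

The derivation $\delta$ vanishes on $G_0$ for degree reasons. So the differential of $L$ is $d_R+d_M+\delta_1+\delta_2$, where $\delta_e$ replaces a generator from $G_e$ by its image in $P\otimes Q$. The operator $\delta_e$ raises $s$ by $1$ and raises the cohomological degree in $R$ by $e$. The part of the identity $d^2=0$ that raises $s$ by $1$ and the degree in $R$ by $3$ says that $\delta_2$ anticommutes with $d_R$. Define
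\[
L^t=\bigoplus_{s=0}^n(\tau_{\leq2s-2t}R)\otimes M_s .
\]
This is preserved by $d_R$ and $d_M$. It is preserved by $\delta_1$ for degree reasons, and by $\delta_2$ because $\delta_2$ takes $d_R$-cycles to $d_R$-cycles. The truncations of $R$ are ideals, so the $s$-th summand of $A$ maps $L^t$ into $L^{t+s}$. Thus the $L^t$ are dg $A$-submodules, and $L^0=L$.

Consider the projection
\begin{equation}
\label{eq:graded}
L^t/L^{t+1}\to\bigoplus_{s\leq t}H^{2s-2t}(R)[2t-2s]\otimes M_s .
\end{equation}
It kills the image of $\delta_1$, so it is a chain map when the target has differential $d_M+\delta_2$. It is $A$-linear when $A$ acts on the target through $A\to H^0(R)=\mc{O}_\Delta$. Since $R$ has no odd cohomology by Lemma~\ref{lem:R}(1), the projection is a quasi-isomorphism on each graded piece of the finite filtration by $s$. Hence it is a quasi-isomorphism.

By Lemma~\ref{lem:R}(1) and \eqref{eq:Ms}, the $s$-th term of the target is
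\[
q^t\det(C)[t-\rank C]\otimes\bigl(S^{n-s}C\otimes\wedge^sC\bigr)[t-s].
\]
It remains to identify $\delta_2$. Recall that $G_2$ is the term of degree $-1$ in $P\otimes Q$, and that the inclusion $q\subset G_2|_\Delta$ is dual to $\ev$. In a local trivialization of $q$, the element $c=\delta_2(u)|_\Delta$ is therefore, up to sign, the canonical element of $\mc{U}\otimes\mc{U}^\vee[1]$. It acts on \eqref{eq:Ms} by contracting the symmetric factor with a basis and multiplying the exterior factor by the dual basis. This is the de Rham differential. By the Leibniz rule,
\[
\delta_2(u^l\otimes w)=l\,u^{l-1}\otimes cw .
\]
After replacing $u^l$ by $\pm u^l/l!$, the target of \eqref{eq:graded} becomes $q^t\det(C)\otimes\DR^n_t(C)[t-\rank C]$. Since $\bar\pi|_\Delta=\Delta_S$, this proves the formula.

For $t\geq n$ the complex $\DR^n_t(C)$ is acyclic, so $L^t\subset L^n$ is a quasi-isomorphism. The top degree of $L^t$ tends to $-\infty$ as $t$ grows. Hence $L^n$ is acyclic.
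\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $m>0$. By \eqref{eq:vanishing}, $\res_+:K\to K_+$ is an isomorphism. For $-r\leq a\leq m-r$, put $t=m-r-a$ and
\[
\mf{C}^a=\cone(\bar\pi_*L^t\to K).
\]
Then $\mf{C}^{-r}\cong K\cong K_+$ because $L^m$ is acyclic, and $\mf{C}^{m-r}\cong K_-$ by \eqref{eq:triangle}. The cone of $\mf{C}^{a-1}\to\mf{C}^a$ is $\bar\pi_*(L^t/L^{t+1})[1]$. Here $\det C=q^r\det(\mc{U})^{-1}$ and $\rank C=-r$. By Proposition~\ref{prop:filtration}, this cone is the direct image under $\Delta_S$ of
\[
q^{t+r-m}\det(\mc{U})^{-1}\otimes\DR^m_t(\mc{U}[-1])[t+r+1],
\]
which is $h^{a+}$ by \eqref{eq:koszul}. Induction on $a$ shows that every $\mf{C}^a$ is bounded and coherent.

(2) Let $m<0$. Now $\res_-$ is an isomorphism. For $m\leq a\leq0$, put $t=-a$ and define $\mf{C}^a$ by the same formula. Then $\mf{C}^m\cong K_-$ and $\mf{C}^0\cong K_+$. The cone of $\mf{C}^{a-1}\to\mf{C}^a$ is the direct image of
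\[
q^t\det(\mc{U})^{-1}\otimes\DR^{-m}_t(\mc{U}^\vee)[t-r+1]=h^{a-},
\]
and again every $\mf{C}^a$ is bounded and coherent.

(3) Let $m=0$ and write $\Lambda_\pm=\bar\pi_*L_\pm$. By \eqref{eq:L},
\[
L_+=R(r-i)\otimes\det(P)^{-1}[-r],\qquad L_-=R(j)\otimes\det(Q)^{-1}[r],
\]
with $A$ acting through $R$. So $\Lambda_+$ and $\Lambda_-$ are supported on $\Delta$, with $\Lambda_+\in\D^{\leq r}$ and $\Lambda_-\in\D^{\leq-r}$. Lemma~\ref{lem:depth} gives
\[
\Hom(\Lambda_+,K_-)=\Hom(\Lambda_+,\Gamma_\Delta K_-)=0 .
\]
Hence $\res_-=\phi\circ\res_+$ for some $\phi:K_+\to K_-$. Put $\Phi=\fib(\phi)$. The octahedral axiom gives an exact triangle
\[
\Lambda_-\to\Phi\to\Lambda_+[1].
\]
Thus $\Phi$ is supported on $\Delta$, and $\Phi=\fib(\Gamma_\Delta K_+\to\Gamma_\Delta K_-)$ lies in $\D^{\geq1-r}$ by Lemma~\ref{lem:depth}. Since $\Lambda_-\in\D^{\leq-r}$, the map $\Phi\to\Lambda_+[1]$ is an isomorphism on cohomology in degrees $\geq1-r$. By Lemma~\ref{lem:R}(2) we conclude that
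\[
\Phi\cong\tau_{\geq1-r}(\Lambda_+[1])\cong\bigoplus_{t=0}^{r-1}\Delta_{S*}\bigl(q^t\det(\mc{U})^{-1}\bigr)[1-r+2t].
\]
The components of the connecting map $K_-\to\Phi[1]$ lie in the groups
\[
\Ext^{2-r+2t}\bigl(K_-,\Delta_{S*}(q^t\det(\mc{U})^{-1})\bigr),\qquad0\leq t\leq r-1 .
\]
These vanish by Lemma~\ref{lem:depth}, because $2-r+2t\leq r$. Therefore $K_+\cong K_-\oplus\Phi$, which is the asserted decomposition with $a=-t$.
\end{proof}

\end{document}
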